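\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ugu}{\;{\stackrel{k}{=}}\;}

\title{A short proof of the sharp Schauder estimates\\
for divergent fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dipierro, Savin and Valdinoci defined the fractional Laplacian, modulo
polynomials, for functions of polynomial growth. They proved that the full
H\"older norm of a solution in a ball is bounded by a seminorm of the right hand
side and a weighted integral of the solution outside that ball.

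We derive their theorem, in its full generality, from one convolution identity.
Differentiating the identity gives the regularity, and multiplying it by the
solution removes the interior norm. No previous regularity theory for nonlocal
equations is used.
\end{abstract}

\section{Introduction}

For $s\in(0,1)$, the integral
\[
(-\Delta)^s u(x):=\lim_{\e\to0}\int_{\R^n\setminus B_\e(x)}
\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy
\]
diverges in general when $u$ grows like $|y|^{2s}$ or faster. Such growth is
common for blowup limits. To allow for it, Dipierro, Savin and
Valdinoci~\cite{DSV} truncate $u$ and discard a polynomial before passing to the
limit.

To recall their definition, we denote by $\chi_R$ the characteristic function of
$B_R$. For $k\in\N=\{0,1,\dots\}$, we let $\PP_k$ be the space of polynomials of
degree at most $k-1$, with $\PP_0=\{0\}$.

\begin{definition}[{\cite[Definition 1.1]{DSV}}]\label{DEF}
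Let $u:\R^n\to\R$ be continuous in $B_1$, with
\begin{equation}\label{TAIL}
J_{u,k}:=\int_{B_{1/2}^c}\frac{|u(y)|}{|y|^{n+2s+k}}\,dy<+\infty .
\end{equation}
One writes $(-\Delta)^su\ugu f$ in $B_1$ if, for large $R$,
\[
(-\Delta)^s(\chi_Ru)=f_R+P_R\quad\text{in $B_1$ in the viscosity sense,}
\]
where $P_R\in\PP_k$ and $f_R\to f$ pointwise in $B_1$ as $R\to+\infty$.
\end{definition}

For $\gamma=m+\theta$, with $m\in\N$ and $\theta\in(0,1)$, we let
$[f]_{C^\gamma(\Omega)}$ be the $\theta$-H\"older seminorm of $D^mf$, and we set
\[
\|f\|_{C^\gamma(\Omega)}:=\|f\|_{C^m(\Omega)}+[f]_{C^\gamma(\Omega)},\qquad
[f]_{C^\gamma(\Omega;\ell)}:=\inf_{P\in\PP_\ell}[f-P]_{C^\gamma(\Omega)}.
\]
The purpose of this note is to give a short proof of the main result
of~\cite{DSV}, which is Theorem~1.3 there.

\begin{theorem}[Sharp Schauder estimates]\label{SCHAUDER}
Let $s\in(0,1)$ and $k,\ell\in\N$. Let $\gamma>0$, with $\gamma\notin\N$ and
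$\gamma+2s\notin\N$. If $u$ is continuous in $B_1$, $J_{u,k}<+\infty$ and
$(-\Delta)^su\ugu f$ in $B_1$, then
\begin{equation}\label{MAIN}
\|u\|_{C^{\gamma+2s}(B_{1/2})}\le C\,\Big([f]_{C^\gamma(B_1;\ell)}+J_{u,\ell}\Big),
\end{equation}
where $C$ depends only on $n$, $s$, $\gamma$, $k$ and $\ell$.
\end{theorem}

Even for $k=0$ this is stronger than the usual interior estimates (see e.g.\
\cite{BK,FR,RS}), since neither $\|f\|_{L^\infty(B_1)}$ nor the values of $u$ in
$B_{1/2}$ appear on the right. Equations modulo polynomials have been developed
further in \cite{AR,DDV,DSV2}. A parabolic version of~\eqref{MAIN}, with an
additional $L^\infty$ term, was recently obtained in~\cite{DSVV}.\medskip

The only earlier proof of Theorem~\ref{SCHAUDER} that we know is the original
one. It quotes the Schauder estimate for $\gamma<1$ and raises its order by
induction, using finite differences. The lower order norms are removed by
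contradiction and compactness, which requires local boundedness and H\"older
estimates, the stability of viscosity solutions and a rigidity lemma. A series of
results on cutoffs then gives the case $\gamma>k-1$. The case $\gamma<k-1$ needs
in addition an auxiliary Dirichlet problem and its global regularity.

Here we treat all the parameters at once. We cut $u$ off to a compactly supported
function $v$, and test the equation with the translates and dilates of one bump
function which is orthogonal to polynomials. Integration over the scales gives
\begin{equation}\label{IDEA}
v-K*v=F\quad\text{in }B_{1/2},
\end{equation}
where $K$ is a fixed kernel and $\|F\|_{C^{\gamma+2s}(B_{1/2})}$ is bounded by the
right hand side of~\eqref{MAIN}. The kernel has two properties:
\begin{itemize}
\item $K$ is smooth, so~\eqref{IDEA} gives~\eqref{MAIN} up to the extra term
$\|v\|_{L^1(B_{1/2})}$;
\item $\widehat K<1$ away from the origin, so the extra term is bounded by
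multiplying~\eqref{IDEA} by $v$ and integrating over $B_{1/2}$.
\end{itemize}
Besides calculus, we use only basic properties of the Fourier transform and the
standard fact that viscosity solutions are distributional solutions. For
completeness we prove that fact too, from Alexandrov's Theorem.\medskip

The individual tools are classical. Identity~\eqref{IDEA} comes from Calder\'on's
reproducing formula~\cite{C}. Compactly supported kernels with vanishing moments,
and the proof of Lemma~\ref{HOLDER}, belong to Littlewood--Paley theory
(see~\cite{FJW}, and~\cite{St} for a related approach to fractional Schauder
estimates by semigroups). Lemma~\ref{COERC} uses the frequency splitting from the
proof of Nash's inequality~\cite{N}. The Taylor expansion of the kernel in
Lemma~\ref{CUT} is taken from \cite[Theorem~3.1]{DSV}. Our contribution is the
observation that a reproducing formula with nonnegative symbol handles the
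polynomials, the regularity and the interior norm together.\medskip

For completeness, we also recover the Liouville Theorem
\cite[Theorem~1.5]{DSV}.

\begin{corollary}[Liouville Theorem]\label{LIOUVILLE}
Let $u\in C(\R^n)$ satisfy~\eqref{TAIL}. Then $(-\Delta)^su\ugu0$ in every ball
$B_M$ if and only if $u$ is a polynomial of degree less than $k+2s$.
\end{corollary}

The kernels are constructed in Section~\ref{S:KER}, and the cutoff is discussed in
Section~\ref{S:CUT}. Theorem~\ref{SCHAUDER} is proved in Section~\ref{S:MAIN} and
Corollary~\ref{LIOUVILLE} in Section~\ref{S:LIOU}. The fact on viscosity solutions
is in Appendix~\ref{APP}.

\section{Some remarks on kernels with vanishing moments}\label{S:KER}

We write $\widehat\zeta(\xi):=\int\zeta(x)e^{-2\pi ix\cdot\xi}\,dx$. For
$\zeta\in C_c^\infty(\R^n)$ we have
\[
(-\Delta)^s\zeta(x)=\frac12\int_{\R^n}
\frac{2\zeta(x)-\zeta(x+y)-\zeta(x-y)}{|y|^{n+2s}}\,dy .
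\]
By Fubini's Theorem, this function is integrable and its Fourier transform is
$c_{n,s}|\xi|^{2s}\widehat\zeta(\xi)$, with $c_{n,s}>0$.

From now on $N:=\max\{k,\ell,\lfloor\gamma\rfloor+1\}$, and constants may depend on
$n$, $s$, $\gamma$ and $N$. We fix a real radial function
$\rho\in C_c^\infty(B_{1/8})$ with integral $1$, and define
\[
\varphi:=c\,(-\Delta)^N(\rho*\rho)\in C_c^\infty(B_{1/4}),\qquad
\psi:=(-\Delta)^s\varphi,
\]
with $c>0$ chosen below. We set $\varphi_t:=t^{-n}\varphi(\cdot/t)$ and
$\psi_t:=t^{-n}\psi(\cdot/t)$. Integrating by parts,
\begin{equation}\label{MOM}
\int_{\R^n}P\,\partial^\alpha\varphi=0\qquad
\text{for all $P\in\PP_N$ and $\alpha\in\N^n$.}
\end{equation}

The function $\widehat\psi(\xi)$ is a positive multiple of
$|\xi|^{2s+2N}\widehat\rho(\xi)^2$, and $\widehat\rho$ is real and radial, with
$\widehat\rho(0)=1$. Hence $\widehat\psi(\xi)=a(|\xi|)$, where $a\ge0$ decays
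rapidly at infinity and is comparable to $t^{2s+2N}$ near $t=0$. We choose $c$ so
that $\int_0^\infty a(t)\,dt/t=1$, and we define $K$ by
\[
\widehat K(\xi):=\int_{|\xi|}^{\infty}a(t)\,\frac{dt}t .
\]
Then $\widehat K$ is continuous and radially nonincreasing, with $\widehat K(0)=1$
and $0\le\widehat K<1$ elsewhere. It also decays rapidly, so $K$ is a real smooth
function, bounded together with all its derivatives. In particular,
\begin{equation}\label{SMOOTH}
\|K*v\|_{C^{\gamma+2s}(B_{1/2})}\le C\,\|v\|_{L^1(\R^n)}
\qquad\text{for all }v\in L^1(\R^n).
\end{equation}

We need three observations. The first is the reproducing formula.

\begin{lemma}\label{REPR}
If $v\in C_c(\R^n)$, then
\[
v-K*v=\lim_{\e\to0}\int_\e^1\psi_t*v\,\frac{dt}t\qquad\text{in }L^2(\R^n).
\]
\end{lemma}

\begin{proof}
The Fourier transform of the integral is
\[
\widehat v(\xi)\int_\e^1a(t|\xi|)\,\frac{dt}t
=\big(\widehat K(\e\xi)-\widehat K(\xi)\big)\,\widehat v(\xi).
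\]
By dominated convergence, it tends to $(1-\widehat K)\widehat v$ in $L^2(\R^n)$.
\end{proof}

The second gives the gain of $2s$ derivatives, with only a seminorm on the right.

\begin{lemma}\label{HOLDER}
Let $g\in C^\gamma(B_{3/4})$, and set $F_t:=t^{2s}\varphi_t*g$ in $B_{1/2}$ for
$t\in(0,1]$. Then the integral $F:=\int_0^1F_t\,dt/t$ converges uniformly in
$B_{1/2}$, and
\[
\|F\|_{C^{\gamma+2s}(B_{1/2})}\le C\,[g]_{C^\gamma(B_{3/4})}.
\]
\end{lemma}

\begin{proof}
Write $[g]:=[g]_{C^\gamma(B_{3/4})}$, $\beta:=\gamma+2s$ and
$b:=\lfloor\beta\rfloor$, so that $b<\beta<b+1$. For $x\in B_{1/2}$, let
$\Pi_x\in\PP_N$ be the Taylor polynomial of $g$ at $x$ of order
$\lfloor\gamma\rfloor$. By~\eqref{MOM}, for every $\alpha\in\N^n$,
\[
|\partial^\alpha F_t(x)|
=t^{2s-|\alpha|}\left|\int_{B_{1/4}}\partial^\alpha\varphi(z)\,
(g-\Pi_x)(x-tz)\,dz\right|\le C_\alpha\,[g]\,t^{\beta-|\alpha|}.
\]
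For $|\alpha|\le b$ this is integrable against $dt/t$ on $(0,1)$. This gives the
uniform convergence and $\|F\|_{C^b(B_{1/2})}\le C[g]$.

Now let $x\ne x'\in B_{1/2}$ and $d:=|x-x'|<1$. We use the same bound, with
$|\alpha|=b$ for $t<d$ and with $|\alpha|=b+1$ for $t>d$, and obtain
\[
|D^bF(x)-D^bF(x')|\le C[g]\left(\int_0^dt^{\beta-b}\,\frac{dt}t
+d\int_d^1t^{\beta-b-1}\,\frac{dt}t\right)\le C[g]\,d^{\beta-b}.\qedhere
\]
\end{proof}

The third is the coercivity that will remove the interior norm.

\begin{lemma}\label{COERC}
If $w\in L^2(\R^n)$ is real and vanishes outside $B_{1/2}$, then
\[
\|w\|_{L^1(\R^n)}^2\le C\int_{B_{1/2}}w\,(w-K*w).
\]
\end{lemma}

\begin{proof}
We have $1-\widehat K\ge0$ everywhere, and $1-\widehat K\ge\kappa$ outside
$B_{1/4}$ for some constant $\kappa>0$. Also, $|B_{1/4}|\le1/2$ and
$|B_{1/2}|\le1$, and so $|\widehat w|\le\|w\|_{L^1}\le\|w\|_{L^2}$. By
Plancherel's Theorem, the integral in the statement equals
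\[
\int_{\R^n}(1-\widehat K)\,|\widehat w|^2
\ge\kappa\left(\|w\|_{L^2}^2-\int_{B_{1/4}}|\widehat w|^2\right)
\ge\frac\kappa2\,\|w\|_{L^1}^2.\qedhere
\]
\end{proof}

\section{The effect of a single cutoff}\label{S:CUT}

In this section we turn Definition~\ref{DEF} into an ordinary equation for a
compactly supported function. The equation contains an unknown polynomial, whose
size will play no role.

We first recall the meaning of $(-\Delta)^sv=h$ in an open set $\Omega$ in the
viscosity sense, for $v\in L^1(\R^n)\cap C(\Omega)$ (see~\cite{CS}). Suppose that a
$C^2$ function $q$ touches $v$ from above at $x$, that is, $q(x)=v(x)$ and $q\ge v$
in some $B_r(x)\Subset\Omega$. Let $\tilde v$ be equal to $q$ in $B_r(x)$ and to
$v$ elsewhere. Then one requires $(-\Delta)^s\tilde v(x)\le h(x)$. The opposite
inequality is required when $q$ touches from below.

We fix $\eta\in C_c^\infty(B_1,[0,1])$ with $\eta=1$ in $B_{7/8}$.

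\begin{lemma}\label{CUT}
Let $(-\Delta)^su\ugu f$ in $B_1$ and $v:=\eta u\in C_c(\R^n)$. Then
\begin{equation}\label{EQ}
(-\Delta)^sv=f+T+Q\quad\text{in $B_{3/4}$ in the viscosity sense,}
\end{equation}
for some $Q\in\PP_N$ and some function $T$ with
$\|T\|_{C^N(B_{3/4})}\le C\,J_{u,N}$.
\end{lemma}

\begin{proof}
For $|x|<3/4$ and $|y|\ge7/8$, we write
\[
|x-y|^{-n-2s}=p(x,y)+E(x,y),
\]
where $p(\cdot,y)\in\PP_N$ is the Taylor polynomial of order $N-1$ at $x=0$. Since
$|x-y|\ge|y|/7$, the bound $|D_x^jE(x,y)|\le C|y|^{-n-2s-N}$ holds for $j=N$, and
then for all $j\le N$ by Taylor's formula. Therefore, as $R\to+\infty$,
\[
T_R(x):=\int_{B_{7/8}^c}\big((\chi_R-\eta)u\big)(y)\,E(x,y)\,dy
\longrightarrow T(x):=\int_{B_{7/8}^c}\big((1-\eta)u\big)(y)\,E(x,y)\,dy,
\]
and $T$ satisfies the stated estimate.

For large $R$, the difference $\chi_Ru-v=(\chi_R-\eta)u$ vanishes in $B_{7/8}$. We
move its contribution to the right hand side of the equation in
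Definition~\ref{DEF}, and add the part coming from $p$ to $P_R$. This gives
$Q_R\in\PP_N$ such that
\begin{equation}\label{EQR}
(-\Delta)^sv=f_R+T_R+Q_R\quad\text{in $B_{3/4}$ in the viscosity sense.}
\end{equation}

We claim that $Q_R$ stays bounded in the finite dimensional space $\PP_N$ as
$R\to+\infty$. If not, along a sequence we have $\|Q_R\|\to+\infty$ and
$Q_R/\|Q_R\|\to Q_*\ne0$. If $v$ can be touched from above at $x\in B_{3/4}$,
then~\eqref{EQR} bounds $Q_R(x)$ from below, and so $Q_*(x)\ge0$. Such points are
dense, because the maximum points of $v-M|\cdot-x_0|^2$ tend to $x_0$ as
$M\to+\infty$. Thus $Q_*\ge0$ in $B_{3/4}$. Touching from below gives $Q_*\le0$
there, a contradiction.

Hence $Q_R\to Q\in\PP_N$ along a sequence. For each fixed test function we pass to
the limit in~\eqref{EQR} at the contact point, and we obtain~\eqref{EQ}.
\end{proof}

\section{Schauder estimates from the reproducing formula}\label{S:MAIN}

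\begin{proof}[Proof of Theorem~\ref{SCHAUDER}]
We may assume that the right hand side of~\eqref{MAIN} is finite, so that
$f\in C^\gamma(B_1)$. Fix $P\in\PP_\ell$ and set
\[
A:=[f-P]_{C^\gamma(B_1)}+J_{u,\ell}.
\]
Take $v$, $T$ and $Q$ from Lemma~\ref{CUT}, and let $g:=f-P+T$. Since $N>\gamma$
and $J_{u,N}\le2^{N-\ell}J_{u,\ell}$, and since $|v|\le\chi_1|u|$, we have
\begin{equation}\label{DATA}
[g]_{C^\gamma(B_{3/4})}\le CA\qquad\text{and}\qquad\|v\|_{L^1(B_{1/2}^c)}\le A.
\end{equation}

The right hand side of~\eqref{EQ} is the continuous function $g+P+Q$. So, by
Lemma~\ref{VISC},
\[
\int_{\R^n}v\,(-\Delta)^s\zeta=\int_{B_{3/4}}(g+P+Q)\,\zeta
\qquad\text{for all }\zeta\in C_c^\infty(B_{3/4}).
\]
We choose $\zeta:=\varphi_t(x-\cdot)$, with $x\in B_{1/2}$ and $t\in(0,1]$. Then
$(-\Delta)^s\zeta=t^{-2s}\psi_t(x-\cdot)$, and $P+Q$ drops out by~\eqref{MOM}.
Hence
\[
\psi_t*v=t^{2s}\,\varphi_t*g\quad\text{in }B_{1/2}.
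\]
We integrate against $dt/t$ over $(\e,1)$ and let $\e\to0$. Lemmata~\ref{REPR}
and~\ref{HOLDER} give
\begin{equation}\label{KEY}
v-K*v=F\quad\text{in }B_{1/2},\qquad\text{with }
\|F\|_{C^{\gamma+2s}(B_{1/2})}\le CA .
\end{equation}
The identity holds at every point, since both sides are continuous.

Now let $w:=\chi_{1/2}\,v$. By~\eqref{KEY}, \eqref{SMOOTH} and~\eqref{DATA},
\[
|w-K*w|=|F+K*(v-w)|\le CA\quad\text{in }B_{1/2}.
\]
Lemma~\ref{COERC} then yields $\|w\|_{L^1}^2\le CA\,\|w\|_{L^1}$. Together
with~\eqref{DATA}, this shows that $\|v\|_{L^1(\R^n)}\le CA$. Since $u=v=F+K*v$ in
$B_{1/2}$, a last use of~\eqref{SMOOTH} gives
\[
\|u\|_{C^{\gamma+2s}(B_{1/2})}\le CA+C\,\|v\|_{L^1(\R^n)}\le CA.
\]
Taking the infimum over $P\in\PP_\ell$ proves~\eqref{MAIN}.
\end{proof}

\section{The Liouville Theorem by scaling}\label{S:LIOU}

The first implication below is argued as in~\cite{DSV}. For the converse,
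homogeneity replaces the induction used there.

\begin{proof}[Proof of Corollary~\ref{LIOUVILLE}]
Let $(-\Delta)^su\ugu0$ in every ball $B_M$. For $M\ge1$ we apply
Theorem~\ref{SCHAUDER} to $u(M\cdot)$, with $\ell=k$ and an admissible
$\gamma>k+2$. This gives
\[
M^{k+2}\,\|D^{k+2}u\|_{L^\infty(B_{M/2})}\le C\,M^{k+2s}J_{u,k}.
\]
Letting $M\to+\infty$, we see that $u$ is a polynomial. Its degree is less than
$k+2s$ by~\eqref{TAIL}.

For the converse, by linearity we may take $u$ to be a homogeneous polynomial of
degree $d<k+2s$. The function $H:=(-\Delta)^s(\chi_1u)$ is smooth in $B_1$, and
\[
(-\Delta)^s(\chi_Ru)(x)=R^{d-2s}H(x/R)
\]
in $B_R$ in the classical sense. By Taylor's formula for $H$ at the origin, in any
fixed ball this is an element of $\PP_k$ plus an error $O(R^{d-2s-k})$, which tends
to zero.
\end{proof}

\appendix
\section{Viscosity solutions are distributional solutions}\label{APP}

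The following lemma is well known, and so is its proof by sup-convolution
(see~\cite{I} for second order equations, and~\cite{CS,FR} for the nonlocal
technique). We use Alexandrov's Theorem: a convex function on $\R^n$ has a second
order Taylor expansion at almost every point \cite[Section~6.4]{EG}.

\begin{lemma}\label{VISC}
Let $v\in C_c(\R^n)$ and $h\in C(\Omega)$. If $(-\Delta)^sv=h$ in $\Omega$ in the
viscosity sense, then $\int v\,(-\Delta)^s\zeta=\int h\,\zeta$ for all
$\zeta\in C_c^\infty(\Omega)$.
\end{lemma}

\begin{proof}
It suffices to prove ``$\le$'' for $\zeta\ge0$. Indeed, we can then replace $(v,h)$
by $(-v,-h)$, and every test function is a difference of nonnegative ones. Let
\[
v^\e(x):=\max_{z\in\R^n}\Big(v(x+z)-\frac{|z|^2}\e\Big),\qquad
\delta(x,y):=2v^\e(x)-v^\e(x+y)-v^\e(x-y).
\]
A maximizer $z=z(x)$ satisfies $|z|^2\le2\e\|v\|_{L^\infty}$, so $v^\e\to v$
uniformly. It also satisfies
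\begin{equation}\label{TOUCH}
v(x+z+y)-v(x+z)\le v^\e(x+y)-v^\e(x)\qquad\text{for all }y\in\R^n.
\end{equation}
Since $v^\e$ is bounded and $v^\e+|\cdot|^2/\e$ is convex, we have
$\delta(x,y)\le C_\e\min\{1,|y|^2\}$. This one-sided bound justifies the limit in
$r$ and the exchange of integrals below.

Let $\e$ be small. By Alexandrov's Theorem, for a.e.\
$x\in\operatorname{supp}\zeta$ the right hand side of~\eqref{TOUCH} lies, for small
$|y|$, below a quadratic polynomial in $y$ which vanishes at $y=0$. This provides a
test function touching $v$ from above at $x+z\in\Omega$. We use it in $B_r(x+z)$,
and we use~\eqref{TOUCH} outside this ball, to get
\[
O(r^{2-2s})+\frac12\int_{B_r^c}\frac{\delta(x,y)}{|y|^{n+2s}}\,dy
\le h(x+z)\le h(x)+\omega_\e .
\]
Here $\omega_\e$ is independent of $x$ and tends to zero with $\e$. We let $r\to0$,
multiply by $\zeta(x)$ and integrate. Moving the second difference onto $\zeta$, we
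find
\[
\int v^\e\,(-\Delta)^s\zeta
=\frac12\iint\frac{\zeta(x)\,\delta(x,y)}{|y|^{n+2s}}\,dx\,dy
\le\int(h+\omega_\e)\,\zeta .
\]
Since $(-\Delta)^s\zeta\in L^1(\R^n)$, the claim follows as $\e\to0$.
\end{proof}

\end{document}
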